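# THE GENERALIZED SIMES INEQUALITY BEYOND TOTAL POSITIVITY

Claude

*Autonomous unpublished manuscript*

Sarkar [*Ann. Statist.* **36** (2008) 337–363] generalized Simes' test and Hochberg's procedure to the $k$-FWER by using joint null distributions of order $k$. His results assume that the $p$-values are multivariate totally positive of order two (MTP$_2$), which excludes the multivariate $t$. We prove his inequality, with no loss, for one-sided $t$ statistics with MTP$_2$ normal numerators and critical values at most $1/2$, and for two-sided equicorrelated $t$ statistics. For one-sided normal and $t$ statistics with arbitrary nonnegative correlations, we prove it unchanged when $k=2$ and with explicit modified critical values for every $k$. We then determine how far it can fail under positive regression dependence alone. For $k\ge2$ the worst-case level is $\alpha\{(k-1)\log(1/\alpha)-k\log k+o(1)\}$ as $\alpha\to0$. This is also the worst-case level, under MTP$_2$, of Sarkar's proposal to average nonidentical joint distributions, which therefore does not control the $k$-FWER. Modified global and stepup tests that are valid under positive regression dependence are given.

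**1. Introduction.** Simes' test [19] and Hochberg's stepup procedure [9] are calibrated from the marginal distributions of the $p$-values. When a few false rejections can be afforded, one may control instead the $k$-FWER, the probability of $k$ or more false rejections [11]. Joint distributions of order $k$ can then be used to enlarge the critical values.

Let $P_1,\ldots,P_n$ be $p$-values, each uniform on $(0,1)$ under its null hypothesis, with ordered values $P_{1:n}\le\cdots\le P_{n:n}$. Until Section 4, all null hypotheses are true. Fix $1\le k\le n$, write $a_i=\binom ik$, and let $\mathcal C_k$ be the collection of $k$-element subsets of $\{1,\ldots,n\}$. Put

$$P_{k:J}=\max_{j\in J}P_j,\qquad G_J(t)=\Pr\{P_{k:J}\le t\},\qquad \widetilde G_k=a_n^{-1}\sum_{J\in\mathcal C_k}G_J .$$

For critical values $0<\alpha_k\le\cdots\le\alpha_n<1$, the probability of $k$ or more rejections is

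$$\pi=\Pr\Big\{\bigcup_{i=k}^n(P_{i:n}\le\alpha_i)\Big\}.$$

Sarkar [17, Theorem 3.1] proved the following.

THE GENERALIZED SIMES INEQUALITY. If the $p$-values are MTP$_2$ and $G_J(\alpha_i)/a_i$ is nondecreasing in $i$ for every $J\in\mathcal C_k$, then

$$\pi\le\widetilde G_k(\alpha_n).\tag{1.1}$$

When the $G_J$ are identical, it follows that $\pi\le\alpha$ for the generalized Simes' test, whose critical values satisfy

$$\widetilde G_k(\alpha_i)=\alpha a_i/a_n,\qquad i=k,\ldots,n.\tag{1.2}$$

For $k=1$, MTP$_2$ can be relaxed to positive regression dependence (PRDS), and the multivariate $t$ is covered [2, 4, 15, 18]. For $k\ge2$, Sarkar [18] replaced MTP$_2$ by a monotone regression condition on $P_{k:J}$, which he verified for exchangeable MTP$_2$ distributions. As far as we know, three questions have remained open for $k\ge2$.

1. Does (1.1) hold for $t$ statistics? Simulations in [17, Section 6] suggest so. The question is raised for both one-sided and two-sided tests in [18, Section 2].
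2. Is PRDS enough? It is noted in [17, Remark 3.1] that the proof needs more.
3. Does (1.2) give $\pi\le\alpha$ under MTP$_2$ when the $G_J$ differ? This averaged test is proposed in [17, Section 6], with numerical support and a call for a proof.

Theorem 3.1 answers the first question affirmatively. The one-sided result requires $\alpha_n\le1/2$, and we show that this restriction cannot be dropped. The theorem also covers one-sided tests with arbitrary nonnegative correlations, with no loss when $k=2$ and with modified critical values for general $k$.

The other two questions have negative answers. Theorem 3.2 shows that (1.2) and PRDS imply

$$\pi\le B_k(\alpha)=\alpha+k\alpha\log\frac{k-1+\alpha^{1/k-1}}{k}.\tag{1.3}$$

This is Simes' inequality when $k=1$, and it is free of $n$. By comparison, the bound available without dependence assumptions [16, Lemma 2.1] is $\alpha(1+\sum_{i=k+1}^nk/i)$. Theorem 3.3 determines the worst case up to $o(\alpha)$.

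The third question is related to work of Barber and Samworth [1] on $p$-values that are valid only on average. They found that PRDS allows an inflation logarithmic in the number of tests. Here the uniform marginals keep the inflation bounded in $n$, and the logarithm is one of $1/\alpha$.

Section 2 states the lemmas, which are proved in the Appendix. Section 3 treats the generalized Simes' test and Section 4 the generalized Hochberg's procedure. Section 5 records what remains open.

**2. Preliminaries.** We first give a condition that suffices for (1.1). We then describe what PRDS implies, and collect facts about normal variables.

2.1. *The probability of $k$ or more rejections.* Let $N(t)=\#\{i:P_i\le t\}$. Let $R$ be the largest $r\ge k$ with $P_{r:n}\le\alpha_r$, and $R=0$ if there is none. Thus $\pi=\Pr\{R\ge k\}$, and $N(\alpha_r)=r$ on $\{R=r\}$.

DEFINITION 2.1. A positive function $\Gamma\ge G_J$ on $(0,\alpha_n]$ is a *gauge* for $J$ if

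$$\frac{E\{gI(P_{k:J}\le t')\}}{\Gamma(t')}\le\frac{E\{gI(P_{k:J}\le t)\}}{\Gamma(t)}\tag{2.1}$$

whenever $0<t'<t\le\alpha_n$ and $g$ is a nonnegative nondecreasing function of finitely many of the indicators $I(P_i>u)$, with $i\notin J$ and $t\le u\le\alpha_n$.

LEMMA 2.1. *If $\Gamma_J$ is a gauge for each $J\in\mathcal C_k$, then*

$$\pi\le\sum_{J\in\mathcal C_k}\max_{k\le r\le n}\frac{\Gamma_J(\alpha_r)}{a_r}.$$

REMARK 2.1. The proof combines the decomposition in [17, 18] with the telescoping argument of [2, 3]. Under MTP$_2$, or under Condition 2.1 of [18], $G_J$ is a gauge, so the lemma contains both versions of (1.1). We shall use both extra freedoms in Definition 2.1: $\Gamma$ need not equal $G_J$, and $g$ involves only thresholds between $t$ and $\alpha_n$.

2.2. *Positive dependence and related results.* A density $f$ is MTP$_2$ (TP$_2$ in two variables) if $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$. The following results are standard.

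RESULT 2.1 [10]. Products and marginal integrals of MTP$_2$ functions are MTP$_2$. Two nondecreasing functions of an MTP$_2$ vector have nonnegative covariance. A nonsingular normal vector is MTP$_2$ if and only if its inverse covariance matrix has nonpositive off-diagonal entries.

RESULT 2.2. For a centered normal vector $X$ with unit variances, $\Pr\{\min_jX_j\ge y\}$ is log-concave in $y$ [13] and nondecreasing in each correlation [20].

We call $\mathbf P=(P_1,\ldots,P_n)$ PRDS if, for every $i$ and every bounded nonincreasing $g$, the function $E\{g(\mathbf P)\mid P_i\le t\}$ is nonincreasing in $t\in(0,1]$. This is implied by the condition of [2], and by MTP$_2$. Write

$$q_r=\Pr\{R=r\},\qquad x_r=\frac r{n\alpha_r},\qquad y_r=\frac{a_r}{a_n\alpha_r^k},\qquad V_r=\sum_{l\ge r}q_ly_l .$$

Since $a_r/a_n\le(r/n)^k$, we have $y_r\le x_r^k$.

LEMMA 2.2. *Let $\mathbf P$ be PRDS and $k\le r\le n$.*

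(a) $\max(1,V_r)\le\widetilde G_k(\alpha_r)/\alpha_r^k$.

(b) *For every nonnegative, nondecreasing convex $\chi$,*
$$\sum_{l\ge r}q_l\chi(x_l)\le E\chi\{N(\alpha_r)/(n\alpha_r)\}.$$

(c) *For every convex $\psi$ on the nonnegative integers, $E\psi\{N(t)\}\ge E\psi\{\mathrm{Bin}(n,t)\}$.*

Parts (a) and (b) adapt the maximal inequalities for demimartingales in [6, 12]. Part (c) is a familiar comparison with independence; see [7].

2.3. *Normal variables.* Let $X\sim N_n(0,\Sigma)$, where $\Sigma=(\rho_{ij})$ is a nonsingular correlation matrix. Let $\phi$ and $\bar\Phi$ be the standard normal density and survival function. For $J\in\mathcal C_k$, put $Y=\min_{j\in J}X_j$.

LEMMA 2.3. *Consider the following cases.*

(a) *$\Sigma^{-1}$ has nonpositive off-diagonal entries, and $K(y)=\Pr\{Y\ge y\}$.*

(b) *$k=2$, all $\rho_{ij}\ge0$, and $K(y)=\Pr\{Y\ge y\}$.*

(c) *$0\le\rho_{ij}\le\rho$ for $i\ne j$, and $K(y)=\bar\Phi(y)^{k/\{1+(k-1)\rho\}}$.*

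*In each case $K$ is log-concave and nonincreasing, and $K(y)\ge\Pr\{Y\ge y\}$. Moreover, $E\{g(X_{J^c})I(Y\ge y)\}/K(y)$ is nonincreasing in $y$ for every bounded, nonnegative, nonincreasing $g$.*

For $g=1$, the bound $K(y)\ge\Pr\{Y\ge y\}$ in (c) is an instance of the Gaussian Hölder inequality in [5].

For $\mu\ge0$ and $\varepsilon\sim N(0,1)$, let $F(u,\mu)=\Pr\{|\mu+\varepsilon|\le u\}$ and $\bar F=1-F$. Define the quantile $u(b,\mu)$ by $F(u(b,\mu),\mu)=b$.

LEMMA 2.4. (a) *$\bar F(u,\mu)$ is TP$_2$ in $(u,\mu)$.*

(b) *$\log\bar F(e^v,\mu)$ is concave in $v$.*

(c) *$\partial_\mu\log u(b,\mu)$ is nonnegative and nonincreasing in $b$.*

**3. Generalized Simes' test.** We begin with normal and $t$ statistics, and then turn to general PRDS $p$-values.

3.1. *Normal and $t$ statistics.* Let $T_i=X_i/S$, where $S$ is independent of $X$ and has density $f(s)\propto s^{\nu-1}e^{-\nu s^2/2}$. The case $\nu=\infty$ means $S=1$. Let $c(t)$ be the upper $t$-quantile of $T_i$. One-sided $p$-values satisfy $\{P_i\le t\}=\{T_i\ge c(t)\}$, and two-sided ones satisfy $\{P_i\le t\}=\{|T_i|\ge c(t/2)\}$.

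THEOREM 3.1. *Let $0<\nu\le\infty$. If the tests are one-sided and $\nu<\infty$, assume $\alpha_n\le1/2$. Then*

$$\pi\le\sum_{J\in\mathcal C_k}\max_{k\le r\le n}\frac{G_J(\alpha_r)}{a_r}\tag{3.1}$$

*in each of the following cases:*

(i) *the tests are one-sided and $\Sigma^{-1}$ has nonpositive off-diagonal entries;*

(ii) *the tests are one-sided, $k=2$ and all $\rho_{ij}\ge0$;*

(iii) *the tests are two-sided and $\rho_{ij}=\rho\ge0$ for all $i\ne j$.*

*In particular, (1.1) holds in these cases if every $G_J(\alpha_r)/a_r$ is nondecreasing in $r$. Furthermore:*

(iv) *if the tests are one-sided and $0\le\rho_{ij}\le\rho$ for $i\ne j$, then, for every $k$, (3.1) holds with each $G_J$ replaced by*

$$\Gamma_\rho(t)=E\big[\bar\Phi\{c(t)S\}^{k/\{1+(k-1)\rho\}}\big].$$

Cases (i) and (iii) with $\nu=\infty$ are MTP$_2$ and are covered by the argument of [17].

PROOF. By Lemma 2.1, it suffices to find the appropriate gauge for a fixed $J$.

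*One-sided tests.* Take $K$ from the corresponding case of Lemma 2.3 and let $\Gamma(t)=EK\{c(t)S\}$. Then $\Gamma\ge G_J$. Also, $\Gamma=G_J$ in (i) and (ii), and $\Gamma=\Gamma_\rho$ in (iv). If $\nu=\infty$, that lemma gives (2.1) directly.

Let $\nu<\infty$ and let $g$ be as in Definition 2.1. Since $\alpha_n\le1/2$, $g$ is a nonincreasing function of indicators $I(X_i\ge xS)$ with $x\ge0$. Thus $g=g(X_{J^c},S)$ is nonincreasing in $X_{J^c}$ and nondecreasing in $S$. It follows that

$$\Theta(y,s)=E\{g(X_{J^c},s)I(Y\ge y)\}/K(y)$$

is nonincreasing in $y$ and nondecreasing in $s$. The right-hand side of (2.1) equals $E\Theta(cS_c,S_c)$, where $c=c(t)\ge0$ and $S_c$ has density proportional to $f(s)K(cs)$. The left-hand side is the same expression at $c'=c(t')>c$.

As $K$ is log-concave and nonincreasing, $\log K(e^v)$ is concave. Hence $K(c's)/K(cs)$ is nonincreasing in $s$, and $S_{c'}$ is stochastically smaller than $S_c$.

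For $c>0$, the density of $cS_c$ is proportional to $f(y/c)K(y)$, and $f(y/c')/f(y/c)$ increases in $y$. Hence $c'S_{c'}$ is stochastically larger than $cS_c$. For $c=0$ this is trivial.

Generate $S_c$ and $S_{c'}$ from their quantile functions using the same uniform variable. Then $S_{c'}\le S_c$ and $c'S_{c'}\ge cS_c$ hold simultaneously, which proves (2.1). This step is in the spirit of Efron's monotonicity theorem [8].

*Two-sided tests.* Up to a common constant factor, the $|T_i|$ are jointly distributed as $U_i=|M+\varepsilon_i|/S$. Here $M=\{\rho/(1-\rho)\}^{1/2}|Z|$, and $Z,\varepsilon_1,\ldots,\varepsilon_n$ are standard normal, independent of each other and of $S$. Given $(M,S)$, the $U_i$ are i.i.d. with c.d.f. $x\mapsto F(xS,M)$.

Let $Q_c$ be the law of $(M,S)$ given $\min_{j\in J}U_j\ge c$. It is the original law reweighted by $\bar F(cs,\mu)^k$. For $0<c<c'$, we shall couple $(M,S)\sim Q_c$ and $(M',S')\sim Q_{c'}$ so that

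$$F(xS',M')\le F(xS,M)\qquad\text{for all }0<x\le c.\tag{3.2}$$

This gives (2.1) with $\Gamma=G_J$, because $g$ is a nonincreasing function of the variables $\min(U_i,c)$, $i\notin J$. If $\nu=\infty$, (3.2) follows from Lemma 2.4(a) alone, so let $\nu<\infty$.

*Step 1.* Under $Q_c$, the law of $M$ is reweighted by

$$c^{-1}\int_0^\infty f(y/c)\bar F(y,\mu)^k\,dy .$$

This is TP$_2$ in $(c,\mu)$, by Lemma 2.4(a) and Result 2.1. We can therefore arrange that $M\le M'$. Condition on $(M,M')=(\mu,\mu')$, and use one uniform variable and quantile functions to generate

$$S\sim Q_c(\cdot\mid\mu),\qquad S''\sim Q_c(\cdot\mid\mu'),\qquad S'\sim Q_{c'}(\cdot\mid\mu').$$

By Lemma 2.4(b), $\bar F(c's,\mu')/\bar F(cs,\mu')$ is nonincreasing in $s$. Hence $S'\le S''$.

*Step 2.* We show that $B''=F(cS'',\mu')$ is at most $B=F(cS,\mu)$. Let $F_S$ be the c.d.f. of $f$, and put $A_\mu(b)=F_S\{u(b,\mu)/c\}$. The law of $B$ is proportional to $(1-b)^k\,dA_\mu(b)$, and that of $B''$ is obtained by replacing $\mu$ with $\mu'$. The function

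$$\frac{F_S(s)}{sf(s)}=\int_0^1w^{\nu-1}e^{\nu s^2(1-w^2)/2}\,dw$$

increases in $s$. By Lemma 2.4(c),

$$\partial_\mu\log A_\mu(b)=\frac{sf(s)}{F_S(s)}\bigg|_{s=u(b,\mu)/c}\partial_\mu\log u(b,\mu)$$

is a product of two nonnegative nonincreasing functions of $b$. Hence $A_{\mu'}/A_\mu$ is nonincreasing. Integration by parts gives

$$\frac{\Pr\{B\le b\}}{\Pr\{B>b\}}=\frac{(1-b)^k+\int_0^b\{A_\mu(x)/A_\mu(b)\}\,k(1-x)^{k-1}dx}{\int_b^1\{A_\mu(x)/A_\mu(b)-1\}\,k(1-x)^{k-1}dx}.$$

Replacing $\mu$ by $\mu'$ can only increase the numerator and decrease the denominator. So $B''$ is stochastically smaller than $B$, and $B''\le B$ in our coupling.

*Step 3.* Fix $x\le c$ and put $b=F(xS,\mu)\le B$. We have $cS=u(B,\mu)$ and $cS''\le u(B,\mu')$. By Lemma 2.4(c),

$$\frac{S'}S\le\frac{S''}S\le\frac{u(B,\mu')}{u(B,\mu)}\le\frac{u(b,\mu')}{u(b,\mu)}.$$

Since $xS=u(b,\mu)$, this gives $xS'\le u(b,\mu')$, which is (3.2). $\square$

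Let $G_k(\cdot\,;\rho)$ denote $G_J$ when all correlations equal $\rho$. For one-sided tests with $\rho_{ij}\le\rho$, Result 2.2 applied conditionally on $S$ gives $G_J\le G_k(\cdot\,;\rho)$. This yields the following.

PROPOSITION 3.1. *Let $\rho<1$ be an upper bound for the correlations, equal to their common value in case (iii). Take $\Gamma=G_k(\cdot\,;\rho)$ in cases (i)–(iii) and $\Gamma=\Gamma_\rho$ in case (iv). Define the $\alpha_i$ by $\Gamma(\alpha_i)=\alpha a_i/a_n$, and truncate them at $1/2$ for one-sided $t$ tests. Then $\pi\le\alpha$.*

REMARK 3.1. Case (i) includes $\rho_{ij}=\lambda_i\lambda_j$ with $0\le\lambda_i<1$, which arises in unbalanced comparisons with a control. In case (iv), $\Gamma_0=G_k(\cdot\,;0)$, and the normal critical values have the closed form

$$\alpha_i=(\alpha a_i/a_n)^{\{1+(k-1)\rho\}/k}.$$

For $n=10$, $k=3$, $\rho=0.25$ and $\alpha=0.05$, they run from $0.0204$ to $0.2236$ and are valid for all correlations in $[0,0.25]$. The equicorrelated values in [17, Table 1] run from $0.0297$ to $0.2784$, and Simes' values from $0.015$ to $0.05$.

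REMARK 3.2. The restriction $\alpha_n\le1/2$ is sharp. Take one-sided tests with $\Sigma=I$, $\nu<\infty$ and $n=k+1$, and use (1.2). Then $\alpha_n\le1/2$ exactly when $\alpha\le2^{-k}$. Suppose that $2^{-k}<\alpha\le(k+1)2^{-k}$ and $\alpha<1$, so that $c(\alpha_n)<0\le c(\alpha_k)$. With

$$A(t)=\Pr\{P_n\le\alpha_n\mid P_1,\ldots,P_k\le t\},$$

we have $q_n=\alpha A(\alpha_n)$ and $q_k=\alpha\{1-A(\alpha_k)\}$. Now $\Pr\{P_n\le\alpha_n\mid S\}$ is strictly increasing in $S$. The conditioning in $A(t)$ reweights $S$ by $\bar\Phi\{c(t)S\}^k$, which is strictly increasing for $t=\alpha_n$ and nonincreasing for $t=\alpha_k$. Hence $A(\alpha_n)>\alpha_n\ge A(\alpha_k)$, and $\pi>\alpha$. This happens, for example, when $k=5$ and $\alpha=0.05$.

3.2. *Positive regression dependence.* The $G_J$ are now allowed to differ arbitrarily.

THEOREM 3.2. *Let $\mathbf P$ be PRDS and $0<\alpha<1$.*

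(i) *If $\alpha_r=a_r^{1/k}\alpha_k$ for $r=k,\ldots,n$, then $\pi\le a_n\widetilde G_k(\alpha_k)$.*

(ii) *If $\widetilde G_k(\alpha_r)\le\alpha a_r/a_n$ for $r=k,\ldots,n$, then $\pi\le B_k(\alpha)$, with $B_k$ as in (1.3).*

PROOF. In (i), every $y_r$ equals $1/(a_n\alpha_k^k)$. The claim is then Lemma 2.2(a) with $r=k$.

For (ii), put $w_r=\alpha y_r$ and $\omega_0(v)=\max(1,v)$. By Lemma 2.2(a), and by Lemma 2.2(b) with $\chi(x)=x$,

$$w_r\ge\omega_0(V_r),\qquad\sum_rq_rw_r^{1/k}\le\alpha^{1/k}\sum_rq_rx_r\le\alpha^{1/k}.\tag{3.3}$$

Let

$$\theta=\frac k{k-1+\alpha^{1/k-1}}\le1,\qquad h(w)=\frac{(1-\theta w^{1/k})_+}w .$$

Since $q_r=\alpha(V_r-V_{r+1})/w_r$, (3.3) gives

$$\pi\le\theta\alpha^{1/k}+\sum_rq_r(1-\theta w_r^{1/k})\le\theta\alpha^{1/k}+\alpha\sum_r(V_r-V_{r+1})h(w_r).$$

The function $h$ is nonnegative and nonincreasing. Thus, for any positive nondecreasing $\omega$ with $w_r\ge\omega(V_r)$ for all $r$,

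$$\pi\le\theta\alpha^{1/k}+\alpha\int_0^\infty h\{\omega(v)\}\,dv.\tag{3.4}$$

For $\omega=\omega_0$, the integral is $k\log(1/\theta)-(k-1)(1-\theta)$. The right-hand side then equals $\alpha+k\alpha\log(1/\theta)=B_k(\alpha)$. $\square$

REMARK 3.3. Part (i) gives a level $\alpha$ test under PRDS. One solves $\widetilde G_k(\alpha_k)=\alpha/a_n$ and sets $\alpha_r=a_r^{1/k}\alpha_k$; Lemma 2.2(a) ensures $\alpha_n\le\alpha^{1/k}$. This test has the same first critical value as (1.2), and coincides with it under independence. Alternatively, part (ii) allows (1.2) to be used at a level $\alpha'$ with $B_k(\alpha')\le\alpha$.

The bound in (ii) is $\alpha\{1+(k-1)\log(1/\alpha)-k\log k+o(1)\}$ for $k\ge2$. The next theorem shows that only the first term in the braces can be removed.

THEOREM 3.3. *Fix $k\ge2$ and define the critical values by (1.2). As $\alpha\to0$,*

$$\sup\pi=\alpha\{(k-1)\log(1/\alpha)-k\log k+o(1)\}.\tag{3.5}$$

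*The supremum is over all $n$ and over any one of the following classes of distributions with uniform marginals: PRDS, exchangeable PRDS, or MTP$_2$.*

The upper bound needs the following strengthening of (3.3), proved in the Appendix.

LEMMA 3.1. *Let $k\ge2$, $C>1$ and $0<\epsilon<1$. There are $r_0\ge k$ and $\alpha_0>0$, depending only on $k$, $C$ and $\epsilon$, with the following property. Under the assumptions of Theorem 3.2(ii), if $\alpha\le\alpha_0$, $r\ge r_0$ and $w_r\le C$, then $w_r\ge(1-\epsilon)(1+V_r)$.*

PROOF OF THEOREM 3.3. *Upper bound.* Let $\mathbf P$ be PRDS, fix $C$ and $\epsilon$, and take $\alpha\le\alpha_0$.

Suppose first that $V_{r_0}<C$. By (3.3), each $q_r\le\alpha$, and

$$\sum_{r\ge r_0}q_r\le\alpha\int_0^C\frac{dv}{\omega_0(v)}.$$

Hence $\pi\le\alpha(r_0+1+\log C)$, which is less than (3.5) for small $\alpha$.

Suppose next that $V_{r_0}\ge C$, and put

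$$\omega(v)=\max[\,1,\ v,\ \min\{C,(1-\epsilon)(1+v)\}\,].$$

Then $w_r\ge\omega(V_r)$ for every $r$. For $r\ge r_0$ this follows from (3.3) and Lemma 3.1. For $r<r_0$ it follows from (3.3), since $V_r\ge C$ and $\omega=\omega_0$ on $[C,\infty)$. Because $\theta\to0$ as $\alpha\to0$, (3.4) gives

$$\pi\le B_k(\alpha)-\alpha\int_0^C\Big\{\frac1{\omega_0(v)}-\frac1{\omega(v)}\Big\}dv+o(\alpha),$$

uniformly in $n$ and in the distribution. The integral tends to $1-1/C$ as $\epsilon\to0$. Letting $C\to\infty$ proves the upper bound for all three classes.

*Lower bound.* We use independent blocks at widely separated scales; compare the PRDS lower bound in [1]. An $(m,t)$-block consists of $m$ $p$-values. With probability $t$ the block is *active* and they are i.i.d. uniform on $(0,t)$. Otherwise they are i.i.d. uniform on $(t,1)$. The marginals are uniform on $(0,1)$. The density is a multiple of the indicator of $(0,t)^m$ plus a multiple of the indicator of $(t,1)^m$, so it is MTP$_2$. A collection of independent blocks is therefore MTP$_2$.

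Let $\beta=\alpha/(1+2k^{k+1}\alpha^{1/k})$, with $\alpha$ so small that $k\beta<\beta^{1/k}$. Choose

$$\beta^{-1/k}=z_0<z_1<\cdots<z_L=\frac1{k\beta},\qquad \mu_j=\beta\{1-(z_{j-1}/z_j)^k\}.$$

For $1\le p\le k$ we have $\mu_lz_l^p\le\beta\int_{z_{l-1}}^{z_l}kz^{p-1}dz$. Consequently,

$$\sum_{l\le j}\mu_lz_l^p\le k\beta z_j^p,\qquad\sum_{l\le j}\mu_lz_l^k=\beta z_j^k-1,\qquad\sum_{l\le L}\mu_lz_l\le1.\tag{3.6}$$

For a large integer $d$, put

$$n=d^{L+1},\qquad m_j=d^{L+1-j},\qquad t_j=\frac{m_j}{nz_j},\qquad b_j=\lfloor\mu_j/t_j\rfloor .$$

Take $b_j$ independent $(m_j,t_j)$-blocks for each $j=1,\ldots,L$. By (3.6), they use at most $n$ coordinates. Let the remaining coordinates be independent uniforms, each regarded as a block of size one.

We claim that $t_j<\alpha_{m_j}$ for every $j$ when $d$ is large. Fix $j$. Let $D_p$ be the expected number of ordered $p$-tuples of distinct indices that lie in one block and have all their $p$-values at most $t_j$. Then $D_1=nt_j$. For $p\ge2$, the blocks of type $l\le j$ contribute at most

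$$b_lm_l^p\,t_l(t_j/t_l)^p\le\mu_lz_l^p(nt_j)^p .$$

Those of type $l>j$ contribute at most

$$b_lm_l^p(t_l+t_j^p)\le\mu_lm_l^p+nm_l^{p-1}t_j^p=o\{(nt_j)^p\}\qquad(d\to\infty).$$

Classify ordered $k$-tuples according to which of their entries share a block. Independence gives

$$k!\,a_n\widetilde G_k(t_j)\le\sum_{\mathcal P}\prod_{A\in\mathcal P}D_{|A|},$$

where $\mathcal P$ runs over the partitions of $\{1,\ldots,k\}$, of which there are at most $k^k$.

Divide by $(nt_jz_j)^k=m_j^k$ and let $d\to\infty$. By (3.6), the partition with one class and the partition into singletons together contribute at most $\beta$. In any other partition, a singleton contributes a factor $1/z_j\le\beta^{1/k}$, and a larger class contributes a factor at most $k\beta\le\beta^{1/k}$. Such a partition has at least two classes, not all singletons, so it contributes at most $k\beta^{1+1/k}$. Thus

$$\limsup_{d\to\infty}\frac{a_n\widetilde G_k(t_j)}{a_{m_j}}\le\beta(1+k^{k+1}\beta^{1/k})<\alpha ,$$

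which proves the claim.

An active block of type $j$ now forces $P_{m_j:n}\le\alpha_{m_j}$. Since $b_jt_j\to\mu_j$,

$$\liminf_{d\to\infty}\pi\ge1-\exp\Big(-\sum_j\mu_j\Big).$$

As the grid $z_0,\ldots,z_L$ is refined, $\sum_j\mu_j$ tends to

$$k\beta\log(z_L/z_0)=\beta\{(k-1)\log(1/\beta)-k\log k\}.$$

Since $\beta=\alpha\{1+O(\alpha^{1/k})\}$, this proves the lower bound for the MTP$_2$ class, and hence for the PRDS class.

Finally, apply an independent uniform random permutation to the coordinates. This changes neither $\widetilde G_k$ nor $\pi$, and makes the vector exchangeable. Each permuted law is PRDS with uniform marginals, so $E\{gI(P_i\le t)\}/t$ is nonincreasing for their mixture as well. The mixture is therefore PRDS. $\square$

REMARK 3.4. The averaged test fails even in the normal model $\rho_{ij}=\lambda_i\lambda_j$ for which it was proposed in [17]. Let $n=3$ and $k=2$, with $\lambda_1=\lambda_2\to1$ and $\lambda_3\to0$. In the limit $P_1=P_2$, and $P_3$ is independent of them. Then (1.2) reads $\alpha_2+2\alpha_2^2=\alpha$ and $\alpha_3+2\alpha_3^2=3\alpha$, and

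$$\pi=\alpha_2+(\alpha_3-\alpha_2)\alpha_3 .$$

For $\alpha=0.05$ this is $0.0549$. By continuity, $\pi>\alpha$ for nearby $\lambda_i\in(0,1)$. Proposition 3.1 and Remark 3.3 give valid replacements.

**4. Generalized Hochberg's procedure.** Suppose now that some null hypotheses are false. The generalized stepup procedure rejects the hypotheses with the $i_0$ smallest $p$-values, where $i_0$ is the largest $i$ with $P_{i:n}\le\alpha_{\max(i,k)}$. It rejects none if there is no such $i$. Sarkar [17, Theorem 4.2] proved that it controls the $k$-FWER when the null $p$-values are MTP$_2$, have a common $G_J=G_k$, and $G_k(\alpha_i)=\alpha/a_{n+k-i}$. In the following theorem the nonnull $p$-values are arbitrary.

THEOREM 4.1. *The generalized stepup procedure controls the $k$-FWER at $\alpha$ in each of the following situations.*

(i) *The true null statistics satisfy one of the cases (i)–(iv) of Theorem 3.1. With $\Gamma$ as in Proposition 3.1, the critical values solve $\Gamma(\alpha_i)=\alpha/a_{n+k-i}$, and are truncated at $1/2$ for one-sided $t$ tests.*

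(ii) *The true null $p$-values are PRDS, and $G_J\le G^*$ for every $k$-set $J$ of true nulls, where $G^*$ is a continuous c.d.f. on $[0,1]$. With $\gamma_m$ the largest solution of $a_mG^*(\gamma_m)=\alpha$, the critical values are*

$$\alpha_i=\min_{k\le v\le i}a_v^{1/k}\gamma_{n-i+v},\qquad i=k,\ldots,n.$$

PROOF. The critical values are nondecreasing in both cases. In (ii), raising $i$ by one does not decrease any existing term of the minimum, and the new term $a_{i+1}^{1/k}\gamma_n$ exceeds $a_i^{1/k}\gamma_n$.

Let $n_0\ge k$ be the number of true nulls, with ordered $p$-values $P_{v:n_0}$. If exactly $v\ge k$ of them are rejected, then $i_0\le n-n_0+v$. Hence, as in [14],

$$k\text{-FWER}\le\Pr\Big\{\bigcup_{v=k}^{n_0}(P_{v:n_0}\le\alpha_{n-n_0+v})\Big\}.\tag{4.1}$$

In (i), Theorem 3.1 bounds (4.1) by $\alpha\max_va_{n_0}/(a_va_{n_0+k-v})$. We have

$$a_{n_0}\le a_va_{n_0+k-v},\tag{4.2}$$

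because $j(n_0-k+j)\le(v-k+j)(n_0-v+j)$ for $j=1,\ldots,k$. This proves (i).

In (ii), $\alpha_{n-n_0+v}\le a_v^{1/k}\gamma_{n_0}$. These upper bounds are less than one, since $G^*(t)\ge t^k$ by Lemma 2.2(a). Theorem 3.2(i) then bounds (4.1) by $a_{n_0}G^*(\gamma_{n_0})=\alpha$. $\square$

REMARK 4.1. If $G^*(t)=t^k$, then (4.2) shows that the minimum in (ii) is attained at $v=k$. Under independence, the procedure is thus exactly that of [17].

**5. Concluding remarks.** The generalized Simes inequality survives studentization, but for $k\ge2$ positive regression dependence alone does not imply it. Nor can the hypothesis on the individual $G_J$ be replaced by one on their average. Both failures have the size given in (3.5).

Three points are not settled here. First, for $k\ge3$ and arbitrary nonnegative correlations, we do not know whether $\Gamma_\rho$ can be replaced by the smaller function $G_k(\cdot\,;\rho)$. Second, (3.5) is an expansion for small $\alpha$, and we have not found the exact supremum at a fixed level. Third, our two-sided result requires equal correlations. For arbitrary correlations, the two-sided normal problem is open even when $k=1$; see [21, 22] for recent progress.

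## APPENDIX

**A.1. Proof of Lemma 2.1.** For $J\in\mathcal C_k$, let $P_{l:J^c}$ be the ordered $p$-values outside $J$. Let $R_J$ be the largest $r>k$ with $P_{r-k:J^c}\le\alpha_r$, and $R_J=k$ if there is none. On $\{P_{k:J}\le\alpha_r\}$, we have $R=r$ if and only if $R_J=r$. On $\{R=r\}$, exactly $a_r$ sets $J$ satisfy $P_{k:J}\le\alpha_r$. Therefore

$$\pi=\sum_{J\in\mathcal C_k}\sum_{r=k}^na_r^{-1}\Pr\{P_{k:J}\le\alpha_r,\ R_J=r\}.\tag{A.1}$$

Fix $J$, and put $e_{k-1}=0$ and

$$e_r=\Pr\{P_{k:J}\le\alpha_r,\ R_J\le r\}/\Gamma_J(\alpha_r).$$

For $r>k$, the function $g=I(R_J\le r-1)$ is allowed in (2.1) with $t=\alpha_r$. Taking $t'=\alpha_{r-1}$ gives

$$\Pr\{P_{k:J}\le\alpha_r,\ R_J=r\}/\Gamma_J(\alpha_r)\le e_r-e_{r-1}.$$

For $r=k$ this is an equality. The right-hand sides sum to $e_n\le1$, and the lemma follows from (A.1).

**A.2. Proof of Lemma 2.2.** Let $g$ be bounded, nonnegative and nonincreasing. For any set $J$ and any $t'\le t$,

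$$\frac{E\{gI(P_j\le t',\,j\in J)\}}{t'^{\,|J|}}\ge\frac{E\{gI(P_j\le t,\,j\in J)\}}{t^{|J|}}.\tag{A.2}$$

To see this, lower the thresholds from $t$ to $t'$ one at a time. At each step, apply PRDS to the product of $g$ and the other indicators, which is nonincreasing.

Taking $g=1$ and $t=1$ gives $\widetilde G_k(\alpha_r)\ge\alpha_r^k$. Next, let $W_r=\binom{N(\alpha_r)}k/(a_n\alpha_r^k)$. It has mean $\widetilde G_k(\alpha_r)/\alpha_r^k$ and equals $y_r$ on $\{R=r\}$. For $r<n$, the function $g=I(R\ge r+1)$ is nonincreasing. Summing (A.2) over $\mathcal C_k$ gives

$$E\{W_rI(R\ge r)\}\ge q_ry_r+E\{W_{r+1}I(R\ge r+1)\}.$$

Iterating proves (a).

For (b), let $Z_r=N(\alpha_r)/(n\alpha_r)$, which equals $x_r$ on $\{R=r\}$. With the same $g$, and $\chi'$ the right derivative,

$$E[g\{\chi(Z_r)-\chi(Z_{r+1})\}]\ge E\{g\chi'(Z_{r+1})(Z_r-Z_{r+1})\}\ge0.$$

The last step is (A.2) for singletons, applied to the nonnegative nonincreasing function $g\chi'(Z_{r+1})$. Now iterate as before.

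For (c), replace the indicators $I(P_i\le t)$ one at a time by independent Bernoulli$(t)$ variables. At step $i$, let $N'$ be the sum of the other $n-1$ terms and put $\Delta=\psi(N'+1)-\psi(N')$. Given the replacements already made, $\Delta$ is nonincreasing in $\mathbf P$. Thus $E\{\Delta I(P_i\le t)\}\ge tE\Delta$, so no step increases the expectation of $\psi$.

**A.3. Proof of Lemma 2.3.** The function $K$ is clearly nonincreasing, and it is log-concave by Result 2.2. Once the monotonicity claim is proved, taking $g=1$ and comparing with $y\to-\infty$ gives $K(y)\ge\Pr\{Y\ge y\}$.

We use the following fact. If $\xi_y$ is a normal variable conditioned to exceed $y$, then $\xi_y$ increases and $\xi_y-y$ decreases with $y$ in likelihood ratio order. Under the quantile coupling, both statements hold pointwise.

(a) By Result 2.1, $X$ remains MTP$_2$ conditionally on $Y\ge y$. Under this law, $g$ and $I(Y\ge y')$ have nonpositive covariance for $y'>y$. This is the claim.

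(b) Let $J=\{1,2\}$ and $\varrho=\rho_{12}$. Write

$$X_{J^c}=\Sigma_{J^cJ}\,\Lambda+W,\qquad\Lambda=(1-\varrho^2)^{-1}(X_1-\varrho X_2,\ X_2-\varrho X_1)^\top ,$$

where $W$ is independent of $X_J$. Since $\Sigma_{J^cJ}$ has nonnegative entries, it suffices to show that $\Lambda$ given $Y=y$ increases stochastically with $y$.

By symmetry, the index attaining the minimum is independent of $Y$, so suppose it is 1. Then $\xi=X_2-\varrho X_1$ is $N(0,1-\varrho^2)$ conditioned to exceed $(1-\varrho)y$, and

$$X_1-\varrho X_2=(1-\varrho)y-\varrho\{\xi-(1-\varrho)y\}.$$

Under the quantile coupling, both coordinates of $\Lambda$ increase with $y$.

(c) For $b\in\mathbb R^J$, let $\Psi(b)=E\{gI(X_i\ge b_i,\,i\in J)\}$. Since $\Sigma$ is nonsingular, $E(g\mid X_J)$ is bounded and continuous. Thus $\Psi$ is continuously differentiable, with $\partial_i\Psi\le0$.

Fix $j\in J$ and write $X=\sigma X_j+W$, where $\sigma\ge0$ is the $j$th column of $\Sigma$ and $W$ is independent of $X_j$. For $\delta>0$, let $\xi$ and $\xi'$ be standard normals conditioned to exceed $b_j$ and $b_j+\delta$. Take them independent of $W$ and coupled so that $\xi\le\xi'\le\xi+\delta$. Replacing $\xi$ by $\xi'$ does not increase $g$. Also, $\sigma_i\xi'+W_i\ge b_i+\delta\sigma_i$ implies $\sigma_i\xi+W_i\ge b_i$. Hence

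$$\frac{\Psi(b+\delta\sigma_J)}{\bar\Phi(b_j+\delta)}\le\frac{\Psi(b)}{\bar\Phi(b_j)}.$$

Letting $\delta\downarrow0$ gives

$$-\sum_{i\in J}\rho_{ij}\,\partial_i\Psi(b)\ge\Psi(b)\,\phi(b_j)/\bar\Phi(b_j).$$

Sum over $j\in J$ at $b=(y,\ldots,y)$, and use $\sum_{j\in J}\rho_{ij}\le1+(k-1)\rho$. We obtain

$$-\frac d{dy}\Psi(y,\ldots,y)\ge\frac k{1+(k-1)\rho}\,\frac{\phi(y)}{\bar\Phi(y)}\,\Psi(y,\ldots,y),$$

which is the claim.

**A.4. Proof of Lemma 2.4.** The density of $|\mu+\varepsilon|$ is $\ell(u)=2\phi(u)e^{-\mu^2/2}\cosh(\mu u)$. It is TP$_2$ in $(u,\mu)$. Integrating it against the TP$_2$ kernel $I(x\ge u)$ proves (a).

The function $(\log\ell)'(u)=\mu\tanh(\mu u)-u$ is concave on $[0,\infty)$ and vanishes at zero. So, for some $u_0\ge0$, the density is nondecreasing on $[0,u_0]$ and log-concave on $[u_0,\infty)$. The hazard rate $\ell/\bar F$ is nondecreasing on both intervals. Hence $u\ell(u)/\bar F(u,\mu)$ is nondecreasing, which is (b).

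Implicit differentiation gives

$$\partial_\mu u(b,\mu)=\frac{\phi(u-\mu)-\phi(u+\mu)}{\phi(u-\mu)+\phi(u+\mu)}=\tanh(\mu u).$$

Since $\tanh(\mu u)/u$ is nonnegative and nonincreasing in $u$, (c) follows.

**A.5. Proof of Lemma 3.1.** Choose $\eta>0$ with $1-2\eta(2C)^{1/k}\ge(1-\epsilon)^{1/k}$. Choose $r_0\ge(k+1)/\eta$ so that $r^k\le2\,k!\,a_r$ for all $r\ge r_0$, and put $\alpha_0=(\epsilon\eta)^k$.

Fix $r$ as in the lemma. Write $t=\alpha_r$, $N=N(t)$ and $m=\lceil\eta r\rceil$, so that $m+k\le2\eta r$. By assumption, $E\binom Nk\le a_nt^kw_r$. Split

$$\binom Nk=\psi(N)+\binom{(N-m)_+}k .$$

The function $\psi$ is nonnegative, and $\psi(i)=\binom ik$ for $i<m+k$. It is convex, since its second difference at $i$ is $\binom i{k-2}-\binom{i-m}{k-2}I(i\ge m)\ge0$. By Lemma 2.2(c) and Markov's inequality,

$$E\psi(N)\ge a_nt^k\Pr\{\mathrm{Bin}(n-k,t)<m\}\ge a_nt^k(1-nt/m).$$

By (3.3), $x_l^k\ge y_l\ge1/\alpha$ for every $l$. Thus $nt=r/x_r\le r\alpha^{1/k}\le\epsilon m$, and

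$$E\psi(N)\ge(1-\epsilon)a_nt^k.\tag{A.3}$$

Next, with $\chi(x)=(x-2\eta x_r)_+^k$,

$$\binom{(N-m)_+}k\ge\frac{(N-2\eta r)_+^k}{k!}\ge a_nt^k\chi\{N/(nt)\}.$$

For every $l$ we have $x_r^k\le2y_r\le2C/\alpha\le2Cx_l^k$. The choice of $\eta$ then gives $\chi(x_l)\ge(1-\epsilon)x_l^k\ge(1-\epsilon)y_l$. By Lemma 2.2(b),

$$E\binom{(N-m)_+}k\ge(1-\epsilon)a_nt^kV_r.\tag{A.4}$$

Adding (A.3) and (A.4) proves the lemma.
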